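\documentclass[reqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem*{Remarks*}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{On the converse of Eisenstein's theorem\\ and integration by quadratures}
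\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Eisenstein's theorem, only finitely many primes divide the denominators of the Taylor coefficients of an algebraic function. Lam and Litt have conjectured the converse for the solutions of any algebraic differential equation at a non-singular point. We prove that a globally bounded series is algebraic as soon as it can be written in finite terms by means of algebraic operations, quadratures, compositions and inversions. We deduce the equivalence between algebraicity and integrality, at all non-singular algebraic initial conditions, for every differential system over $\Qbar$ which is integrable by quadratures. When only algebraic forms have to be integrated, we obtain the strong form of the conjecture, in which only the first coefficients are assumed to be $p$-integral. We give two applications, to equations of order one with a Liouvillian first integral and to completely integrable Hamiltonian systems.
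\end{abstract}

\section{Introduction}

If $f\in\Q[[x]]$ is algebraic over $\Q(x)$, then there is an integer $\lambda\ge1$ such that $\lambda f(\lambda x)\in\Z[[x]]$. This is Eisenstein's theorem \cite{Eisenstein}. Its converse is false, as the transcendental series $\sum_n\binom{2n}{n}^2x^n$ shows, and the problem is to find natural classes of functions in which it is true. It holds for the solutions of $y'=\eta y$ with $\eta$ algebraic, by a theorem of Chudnovsky and Chudnovsky \cite{ChudG}, and for the primitives of algebraic functions, by a theorem of Andr\'e \cite{Andre}. More generally, the criteria of Andr\'e \cite{Andre,Andre04} and Bost \cite{Bost} apply to functions with a suitable uniformization, for instance by meromorphic functions on $\C$.

Lam and Litt \cite{LL} have conjectured that the converse holds for the solutions of an arbitrary algebraic differential equation at a non-singular point. Their conjecture implies Grothendieck's conjecture on $p$-curvatures. They have proved it for isomonodromy equations at Picard--Fuchs initial conditions, and for several linear equations of geometric origin.
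\medskip

We prove the converse of Eisenstein's theorem for all the functions that can be written in finite terms, where quadratures and inversions of functions are both allowed. No uniformization is assumed. This is Theorem \ref{theo:main} in Section \ref{sec:crit}.

We then turn to the conjecture of Lam and Litt for the systems that are integrable by quadratures. These are the non-linear counterparts of the linear systems with a solvable Galois group. The result is Theorem \ref{theo:ode} in Section \ref{sec:ode}. Both theorems rest on Theorem \ref{theo:leaf} in Section \ref{sec:leaf}, which concerns a single leaf of a foliation.

Two applications are given in Section \ref{sec:appl}. Sections \ref{sec:arith} and \ref{sec:alg} contain the arithmetic and the algebraic halves of the proofs.

\subsection{A converse of Eisenstein's theorem in finite terms}\label{sec:crit}

We fix an embedding $\Qbar\subset\C$. If $F$ is a number field, $\cO_F$ is its ring of integers. If $\fp$ is a non-zero prime ideal of $\cO_F$, then $\cO_\fp\subset F$ is its local ring and $p$ is its residue characteristic. ``Almost all'' means all but finitely many.

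\begin{defi}\label{def:arith}
Let $u=\sum_{n\ge r}u_nx^n$ have coefficients in a number field $F$.

We say that $u$ is \emph{globally bounded} if all the Galois conjugates of $u$ have a positive radius of convergence, and if there is an integer $\lambda\ge1$ such that $\lambda^{n-r+1}u_n\in\cO_F$ for all $n\geq r$.

We say that $u$ is \emph{weakly integral} if, for every $C>0$ and for almost all $\fp$, we have $u_n\in\cO_\fp$ for all $n\le Cp$.
\end{defi}

We use the same words for the Puiseux series $u(x^{1/e})$. A globally bounded series is weakly integral, and weak integrality is the $\omega(p)$-integrality of \cite{LL}.

We now say what we mean by a formula in finite terms. Consider germs of holomorphic functions, in any number of variables and at any point. A family of germs is \emph{closed} if it is stable under composition and under the implicit function theorem. The latter means that if $\Phi(z_1,\dots,z_n,w)$ is in the family, and if $\Phi=0$ and $\partial\Phi/\partial w\neq0$ at its base point, then the germ $w(z)$ defined by $\Phi(z,w(z))=0$ is in the family.

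\begin{defi}\label{def:quad}
Let $\cQ_0$ be the smallest closed family that contains the germs of polynomials with complex coefficients. Let $\cQ_{k+1}$ be the smallest closed family that contains $\cQ_k$ and every germ whose first partial derivatives all belong to $\cQ_k$. A convergent series is \emph{expressible by quadratures of depth $k$} if one of its analytic continuations belongs to $\cQ_k$. It is \emph{expressible by quadratures} if this holds for some $k$.
\end{defi}

At a general point, every algebraic function belongs to $\cQ_0$. The family $\cQ_1$ contains the logarithm, the exponential, abelian integrals and their inverses. Hence it contains all elementary functions, whatever the number of nested exponentials and logarithms, as well as elliptic functions and Lambert's function. The union of the $\cQ_k$'s contains all Liouvillian functions and their inverses.

Our main result is the following.

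\begin{theo}\label{theo:main}
Let $f\in\Qbar[[x]]$ be a convergent series. Then $f$ is algebraic over $\Qbar(x)$ in each of the following two cases:
\begin{enumerate}
\item[$(i)$] $f$ is globally bounded and expressible by quadratures;
\item[$(ii)$] $f$ is weakly integral and expressible by quadratures of depth $1$.
\end{enumerate}
\end{theo}

\begin{Remarks*}
We add three comments.

$\bullet$ An algebraic series satisfies $(i)$ and $(ii)$, so that both conditions characterize algebraicity. In particular, a convergent generating series with integer coefficients is either algebraic or has no expression by quadratures at all.

$\bullet$ By $(ii)$, if $\sum_n a_nx^n\in\Q[[x]]$ is a transcendental elementary function, then there is a constant $C$ such that infinitely many primes $p$ divide the denominator of some $a_n$ with $n\le Cp$.

$\bullet$ In Definition \ref{def:quad}, a quadrature is the integration of a closed $1$-form. One cannot also allow integrals that depend on a parameter, because $\sum_n\binom{2n}{n}^2x^n$ is a complete elliptic integral.
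\end{Remarks*}

\subsection{The conjecture of Lam and Litt}\label{sec:ode}

Let $G\in\Qbar(x,Y_1,\dots,Y_n)^n$ and consider the system
\begin{equation}\label{eq:system}
Y'=G(x,Y).
\end{equation}
If $G$ is regular at a point $(0,Y_0)$ with $Y_0\in\Qbar^n$, then \eqref{eq:system} has a unique solution $Y\in\Qbar[[x]]^n$ such that $Y(0)=Y_0$. Its coefficients lie in a number field $F$. Given a component $f$ of $Y$, we consider the assertions:
\begin{enumerate}
\item[(1)] $f$ is algebraic over $\Qbar(x)$;
\item[(2)] $f\in\cO_F[1/N][[x]]$ for some integer $N\ge1$;
\item[(3)] $f$ is weakly integral.
\end{enumerate}
We have $(1)\Rightarrow(2)\Rightarrow(3)$. Lam and Litt \cite[Conjecture 1.1.1]{LL} conjecture that the three assertions are equivalent. They state this for a scalar equation $y^{(n)}=g(x,y,\dots,y^{(n-1)})$ over $\Q$, which is a special case of \eqref{eq:system}.

We say that \eqref{eq:system} is \emph{integrable by quadratures} if there is a non-empty open set of initial conditions in $\C^{1+n}$ for which the components of the solutions belong to $\bigcup_k\cQ_k$. If they belong to $\cQ_1$, we speak of quadratures \emph{of depth $1$}.

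\begin{theo}\label{theo:ode}
Let $(0,Y_0)$ be any algebraic point at which $G$ is regular. If \eqref{eq:system} is integrable by quadratures, then $(1)$ and $(2)$ are equivalent. If it is integrable by quadratures of depth $1$, then $(1)$, $(2)$ and $(3)$ are equivalent.
\end{theo}

\begin{Remarks*}
Two points deserve to be stressed.

$\bullet$ The point $(0,Y_0)$ need not lie in the open set above, and the formulas for the general solution may degenerate there.

$\bullet$ We do not prove the conjecture for arbitrary systems, and we do not prove $(3)\Rightarrow(1)$ in depth $2$ or more. The equation $y'=y+1/(1-x)$ shows the difficulty in the latter case. Its solutions $\sum_n a_nx^n$ satisfy $n!\,a_n=a_0+\sum_{k<n}k!$. One would have to exclude that, for every integer $C\geq1$ and almost all $p$, the number $a_0+\sum_{k<Cp}k!$ is divisible by $p^C$. We do not know how to do this.
\end{Remarks*}

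\subsection{Leaves of transversely affine foliations}\label{sec:leaf}

Let $\cP:=\bigcup_{e\ge1}\Qbar((x^{1/e}))$ be the field of Puiseux series and let $\partial:=d/dx$. Given a field $K\supset\Qbar$, we write $\Omega_K$ for its space of K\"ahler differentials over $\Qbar$. If $K\subset\cP$ and $\omega=\sum_i g_i\,dh_i\in\Omega_K$, we set $\omega(\partial):=\sum_i g_ih_i'$.

\begin{theo}\label{theo:leaf}
Let $K\subset\cP$ be a finitely generated extension of $\Qbar$ and let $\omega\in\Omega_K$ be such that $\omega(\partial)=0$. Then $\omega=0$ in each of the following two cases:
\begin{enumerate}
\item[$(i)$] the elements of $K$ are globally bounded, and $d\omega=\alpha\wedge\omega$ for some closed form $\alpha\in\Omega_K$;
\item[$(ii)$] the elements of $K$ are weakly integral, and $\omega$ is closed.
\end{enumerate}
\end{theo}

A foliation defined by a form $\omega$ as in $(i)$ is called transversely affine. Thus $(i)$ says that a globally bounded formal curve tangent to such a foliation is never Zariski dense. The curve may pass through a singular point. Convergence cannot be dropped, since $y=\sum_n n!\,x^n$ satisfies $x^2y'=(1-x)y-1$.

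The closest result is a recent theorem of Liu \cite[Theorem A]{Liu}: a transversely affine foliation which is $p$-closed for almost all $p$ is algebraically integrable. We use the same structure theorem as Liu to distinguish between closed forms and Riccati equations. However, $p$-closedness is a condition on all the leaves, whereas we have information on one leaf only, and the two cases require different arguments. For closed forms, we prove congruences of Gauss type in a commutative algebraic group, and we apply a theorem of Bost. For the multiplicative group, these are the reductions modulo $p$ of the congruences by which Delaygue and Rivoal \cite{DR} characterize the equations $y'=\eta y$ with an algebraic solution. For Riccati equations, we use the theory of $G$-functions.

To pass from Theorem \ref{theo:leaf} to Theorem \ref{theo:main}, we attach a transversely affine foliation to every transcendental function expressible by quadratures. For vector fields with a Liouvillian first integral, such a foliation is given by Singer's theorem \cite{Singer} and its extension to higher dimensions \cite{ACPW}. As we allow inversions, we give a different and direct proof.

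\section{Applications of Theorems \ref{theo:main} and \ref{theo:ode}}\label{sec:appl}

We describe two classical families of non-linear equations to which our results apply.

\subsection{Equations of order one}

\begin{coro}
Let $g\in\Qbar(x,y)$. If the equation $y'=g(x,y)$ has a non-constant Liouvillian first integral, then $(1)$ and $(2)$ are equivalent. If it has a non-constant elementary first integral, then $(1)$, $(2)$ and $(3)$ are equivalent.
\end{coro}

\begin{proof}
Near a general point, the first integral $H$ belongs to some $\cQ_k$, with $k=1$ in the elementary case, and $\partial H/\partial y\neq0$. The solutions are defined implicitly by $H(x,y)=c$, so that Theorem \ref{theo:ode} applies.
\end{proof}

Here is an example with algebraic coefficients. Let $P,Q\in\Q[x]$ be squarefree polynomials of degree at least $3$ with $P(0)=Q(0)=1$. Let $y\in x\Q[[x]]$ be the solution of Euler's equation
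$$
\frac{dy}{\sqrt{Q(y)}}=\frac{dx}{\sqrt{P(x)}}.
$$
It belongs to $\cQ_1$. If it is algebraic, then the curves $w^2=P(x)$ and $w^2=Q(y)$ have a common cover on which these two holomorphic forms agree, so that their Jacobians have a common isogeny factor. When there is no such factor, Theorem \ref{theo:main} shows that infinitely many primes $p$ divide the denominator of one of the first $Cp$ coefficients of $y$, for some constant $C$.

\subsection{Completely integrable Hamiltonian systems}

\begin{coro}
Let $H_1,\dots,H_n\in\Qbar(q_1,\dots,q_n,p_1,\dots,p_n)$ be algebraically independent and in involution. Then $(1)$, $(2)$ and $(3)$ are equivalent for the Hamiltonian system of $H_1$.
\end{coro}

\begin{proof}
We follow Liouville's method. Near a general point, the common level set of the $H_i$'s is smooth of dimension $n$, and their Hamiltonian vector fields form a commuting frame on it. The dual frame consists of closed rational $1$-forms. Take $n$ of the $q_i$'s and $p_i$'s as local coordinates on the level set. The other ones belong to $\cQ_0$, and the primitives $\tau_1,\dots,\tau_n$ of these forms belong to $\cQ_1$. A solution is obtained by solving $\tau_1=x+c_1$ and $\tau_i=c_i$ for $i\ge2$. Hence the system is integrable by quadratures of depth $1$.
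\end{proof}

We assume neither that the level sets are open subsets of algebraic groups, nor that the solutions are single-valued. The initial condition may lie on a singular level set.

\section{Proof of Theorem \ref{theo:leaf}}\label{sec:arith}

After a preliminary lemma, we prove $(ii)$, which is then used to prove $(i)$.

\subsection{A relative form of Eisenstein's theorem}

\begin{lem}\label{lem:eis}
$(a)$ The globally bounded series form an algebraically closed subfield of $\cP$ which is stable under $\partial$. So do the weakly integral series.

$(b)$ Let $u,s\in\Qbar((t))$ be globally bounded, with $s$ of order $1$. Then $u$ is globally bounded as a Laurent series in $s$.
\end{lem}

\begin{proof}
$(a)$ Both sets are rings stable under $\partial$. Since $\cP$ is algebraically closed, it suffices to show that each ring contains every $w\in\cP$ which is a simple root of a polynomial $P(W)$ with coefficients in this ring. All the series involved lie in $\Qbar((t))$ for some $t=x^{1/e}$.

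Let $ct^\ell$ be the leading term of $P'(w)$. Write $w=w_m+t^mv$, where $w_m$ is the sum of the terms of degree at most $m$. If $m$ is large enough, Taylor's formula gives
\begin{equation}\label{eq:hensel}
c^{-1}t^{-m-\ell}P(w_m+t^mV)=V-\sum_{j=0}^{\deg P}b_jV^j,\qquad b_j\in tF[[t]],
\end{equation}
for some number field $F$. Each $b_j$ is an affine combination, over $F[t,1/t]$, of the coefficients of $P$, hence it belongs to our ring. The series $v$ is the unique solution without constant term of $V=\sum_jb_jV^j$. By induction, its $n$-th coefficient is a polynomial over $\Z$ in the coefficients of index at most $n$ of the $b_j$'s.

This settles the weakly integral case. In the globally bounded case, there is an integer $\lambda\geq1$ such that $b_j(\lambda t)\in\cO_F[[t]]$ for all $j$, because $b_j(0)=0$. Then $v(\lambda t)\in\cO_F[[t]]$, and the conjugates of $v$ converge by the implicit function theorem.

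$(b)$ Let $ct$ be the leading term of $s$, and set $T:=t/\lambda$ and $S:=s/(c\lambda)$. For a suitable integer $\lambda$, we have $S\in T+T^2\cO_F[[T]]$, and $u$ is a constant multiple of an element of $\cO_F((T))$. Then $T\in S+S^2\cO_F[[S]]$, so that $u$ is a constant multiple of an element of $\cO_F((S))$. Convergence follows from the inverse function theorem.
\end{proof}

\subsection{Closed forms and Gauss congruences}\label{sec:closed}

We need the following two results.

\begin{thmx}[Serre \cite{Serre}, Faltings--W\"ustholz \cite{FW}]\label{thm:alb}
Let $\omega$ be a closed regular $1$-form on a smooth irreducible affine variety $X$ over $\Qbar$. There exist a connected commutative algebraic group $\Gamma$, a morphism $\rho:X\to\Gamma$ and an invariant form $\eta$ on $\Gamma$ such that $\omega=\rho^*\eta$.
\end{thmx}

Indeed, since $X$ is affine, its map to its semi-abelian Albanese variety $A$ lifts to the universal vector extension $A^\natural$. The invariant forms on $A^\natural$ represent all of $H^1_{\rm dR}(X)$, and one takes $\Gamma=A^\natural\times\mathbb G_a$ to account for an exact form.

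\begin{thmx}[Bost {\cite[Theorem 2.3]{Bost}}]\label{thm:bost}
Let $\Gamma$ be an algebraic group over a number field and let $\fh$ be a Lie subalgebra of $\Lie\Gamma$. If, for almost all $\fp$, the reduction of $\fh$ modulo $\fp$ is stable under the $p$-th power map $\xi\mapsto\xi^{[p]}$, then $\fh$ is the Lie algebra of an algebraic subgroup of $\Gamma$.
\end{thmx}

Let $K$ and $\omega$ be as in Theorem \ref{theo:leaf}$(ii)$, with $K\neq\Qbar$. We have $K\subset\Qbar((t))$ for some $t=x^{1/e}$. Write $K=\Qbar(u_1,\dots,u_d,w)$, where the $u_j$'s are algebraically independent and the minimal polynomial $P(u,W)$ of $w$ belongs to $\Qbar[u][W]$. Choose a non-zero multiple $\Delta\in\Qbar[u]$ of the discriminant of $P$ such that $\omega$ is regular on $X:=\Spec\Qbar[u,w,1/\Delta]$. Let $\Gamma$, $\rho$ and $\eta$ be given by Theorem \ref{thm:alb}.

We choose a number field $F$, containing the coefficients of the $u_j$'s and of $w$, and a ring $R=\cO_F[1/N]$ over which these objects have models. Thus $X$ extends to $\mathcal X:=\Spec R[u,w,1/\Delta]$, which is \'etale over $\Spec R[u]$. The group $\Gamma$ extends to a smooth commutative group scheme whose Lie algebra $\mathfrak L$ is free over $R$, and $\rho$ extends to $\mathcal X$.

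Let $B$ be an $R$-algebra and $\gamma\in\mathcal X(B((t)))$. The logarithmic derivative of $\rho\circ\gamma$ is the series $c(\gamma)=\sum_nc_n(\gamma)t^n$, with $c_n(\gamma)\in\mathfrak L\otimes B$, defined by
\begin{equation}\label{eq:logder}
\gamma^*\rho^*\zeta=\sum_n\zeta\big(c_n(\gamma)\big)t^n\,\frac{dt}t\qquad\text{for every invariant form }\zeta.
\end{equation}
Its coordinates have the form $\sum_jh_j(\gamma)\,t\frac{d}{dt}u_j(\gamma)$, for fixed $h_j\in R[u,w,1/\Delta]$. We simply write $c_n$ for the coefficients attached to the point $\gamma=(u(t),w(t))\in\mathcal X(F((t)))$.

\begin{lem}\label{lem:gauss}
Let $n\in\Z$. For almost all $\fp$, the vectors $c_n$ and $c_{np}$ belong to $\mathfrak L\otimes\cO_\fp$ and satisfy
$$
c_{np}\equiv c_n^{[p]}\mod\fp.
$$
\end{lem}

\begin{proof}
We first replace $\gamma$ by a $\fp$-integral point. Set $M:=(|n|+1)p$ and let $\tilde u_j$ be the truncation of $u_j$ at order $M$. For almost all $\fp$, it belongs to $\cO_\fp((t))$. Below, $O(1)$ is independent of $\fp$.

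Apply \eqref{eq:hensel} to $P(u,W)$, and then replace $u$ by $\tilde u$ while keeping $c$, $\ell$, $m$ and $w_m$ fixed. The $b_j$'s are replaced by series $\tilde b_j=b_j+O(t^{M-O(1)})$, which belong to $t\cO_\fp[[t]]$ for almost all $\fp$. Hence $P(\tilde u,W)$ has a root $\tilde w\in\cO_\fp((t))$ with $\tilde w=w+O(t^{M-O(1)})$. For almost all $\fp$, the series $\Delta(\tilde u)$ has the same leading term as $\Delta(u)$, whose coefficient is a unit of $\cO_\fp$. Therefore $\tilde\gamma:=(\tilde u,\tilde w)$ belongs to $\mathcal X(\cO_\fp((t)))$, and $c(\tilde\gamma)=c(\gamma)+O(t^{M-O(1)})$. For large $p$, we thus have $c_n=c_n(\tilde\gamma)$ and $c_{np}=c_{np}(\tilde\gamma)$, and these vectors are $\fp$-integral.

We now reduce $\tilde\gamma$ modulo $\fp$, and we use the Cartier operator $\mathcal C$. An invariant form $\zeta$ on the reduction of $\Gamma$ is closed, because the group is commutative. For every vector field $\xi$, we have
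$$
(\mathcal C\zeta)(\xi)^p=\zeta(\xi^{[p]})-\xi^{p-1}\big(\zeta(\xi)\big),
$$
see \cite[\S7.1]{Katz}. If $\xi$ is invariant, the last term vanishes. Hence $\mathcal C\zeta$ is invariant and $(\mathcal C\zeta)(\xi)^p=\zeta(\xi^{[p]})$ for all invariant $\xi$. Moreover, $\mathcal C$ commutes with pull-backs and sends $\sum_n a_nt^n\,dt/t$ to $\sum_n a_{np}^{1/p}t^n\,dt/t$. Applying $\mathcal C$ to \eqref{eq:logder}, we obtain
$$
\zeta(c_{np})\equiv(\mathcal C\zeta)(c_n)^p\equiv\zeta\big(c_n^{[p]}\big)\mod\fp.
$$
As $\zeta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:leaf}$(ii)$]
Let $\fh\subset\mathfrak L\otimes F$ be the $F$-span of all the $c_n$'s, and let $c_{n_1},\dots,c_{n_s}$ be a basis of $\fh$. For almost all $\fp$, these vectors form a basis of the lattice $\fh\cap(\mathfrak L\otimes\cO_\fp)$. By Lemma \ref{lem:gauss}, the vectors $c_{n_ip}$ lie in this lattice and reduce to the $c_{n_i}^{[p]}$. On a commutative Lie algebra, the $p$-th power map is additive and semi-linear. Hence the reduction of $\fh$ is stable under it. By Theorem \ref{thm:bost}, we have $\fh=\Lie H$ for some algebraic subgroup $H$ of $\Gamma$.

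Let $\pi:\Gamma\to\Gamma/H$ be the projection. By \eqref{eq:logder}, the pull-back by $\pi\circ\rho$ of any invariant form vanishes on $\partial$. The invariant forms generate all $1$-forms on $\Gamma/H$. Therefore, if $\varphi$ is a regular function on an open subset of $\Gamma/H$ meeting $\pi(\rho(X))$, the element $\varphi\circ\pi\circ\rho$ of $K\subset\cP$ has derivative zero, and it belongs to $\Qbar$. This shows that $\pi\circ\rho$ is constant.

Finally, the assumption $\omega(\partial)=0$ means that $\eta(c_n)=0$ for all $n$. Thus $\eta$ vanishes on $\fh$ and is the pull-back of an invariant form on $\Gamma/H$. It follows that $\omega=\rho^*\eta=0$.
\end{proof}

\subsection{Transversely affine forms}

A $G$-function is a series in $\Qbar[[x]]$ which satisfies a linear differential equation over $\Qbar(x)$, and such that the conjugates of its first $n$ coefficients, as well as their common denominator, are bounded exponentially in $n$.

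\begin{thmx}[Chudnovsky--Chudnovsky \cite{ChudD}, Andr\'e \cite{Andre}]\label{thm:G}
$(a)$ Let $L$ be the minimal differential operator over $\Qbar(x)$ of a $G$-function, and let $x_0\in\Qbar$ be an ordinary point of $L$. Then every solution of $L$ in $\Qbar[[x-x_0]]$ is a $G$-function of $x-x_0$.

$(b)$ If $h$ is a non-zero $G$-function such that $h'/h$ is algebraic, then $h$ is algebraic.
\end{thmx}

See \cite[Chapter VI]{Andre} for $(a)$ and \cite[pp.~123--124]{Andre} for $(b)$.

\begin{lem}\label{lem:linear}
Let $y\in\Qbar((x))$ be globally bounded. If $y'=ay+b$ with $a,b\in\cP$ algebraic over $\Qbar(x)$, then $y$ is algebraic over $\Qbar(x)$.
\end{lem}

\begin{proof}
Assume that $y$ is transcendental. After multiplying it by a power of $x$, we have $y\in\Qbar[[x]]$. Set $E:=\Qbar(x,a,b)$. The space $E+Ey$ is stable under $\partial$ and has finite dimension over $\Qbar(x)$, so that $y$ is a $G$-function. Let $L=\sum_n l_n\partial^n$ be its minimal operator.

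We have $y^{(n)}=a_ny+b_n$ with $a_n,b_n\in E$, where $a_0=1$ and $a_{n+1}=a_n'+aa_n$. Since $y\notin E$, the equality $Ly=0$ gives $\sum_n l_na_n=0$. Hence $L$ annihilates every solution of $h'=ah$. Expanding $a$ at a general point $x_0\in\Qbar$ and applying both parts of Theorem \ref{thm:G}, we see that this equation has a non-zero algebraic solution $h$. We may take $h$ in $\cP$, which contains an algebraic closure of $E$.

By Lemma \ref{lem:eis}, the field $E(h,y)$ consists of globally bounded series. On this field, the form
$$
d\Big(\frac yh\Big)-\frac bh\,dx
$$
is closed, because $b/h$ is algebraic over $\Qbar(x)$. It vanishes on $\partial$. It is non-zero, because $x$ and $y/h$ are algebraically independent. This contradicts Theorem \ref{theo:leaf}$(ii)$.
\end{proof}

The next result was proved by Cousin and Pereira \cite{CP} when $H^1(X,\C)=0$, and by Loray, Pereira and Touzet \cite{LPT} in general. It is stated in this form in \cite[Theorem 2.2]{CLP}.

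\begin{thmx}[Cousin--Pereira, Loray--Pereira--Touzet]\label{thm:structure}
Let $\omega\neq0$ and $\alpha$ be rational $1$-forms on a complex projective manifold $X$ such that $d\omega=\alpha\wedge\omega$ and $d\alpha=0$. Then either the foliation defined by $\omega$ is defined by a closed rational $1$-form after a generically finite cover of $X$, or it is the pull-back by a rational map $X\dashrightarrow S$ of a transversely affine Riccati foliation on a ruled surface $S$.
\end{thmx}

\begin{proof}[Proof of Theorem \ref{theo:leaf}$(i)$]
Assume that $\omega\neq0$, and apply Theorem \ref{thm:structure} to a smooth projective model $X$ of $K$. In the second case of that theorem, we may assume that $X\dashrightarrow S$ is dominant, for otherwise $\omega$ is proportional to an exact form. By a result of Liouville, a transversely affine Riccati foliation has an invariant curve which dominates the base of the ruling, see \cite[Example 2.11]{CP}. After a finite base change, this curve gives an invariant section, and the Riccati equation becomes linear when this section is sent to infinity.

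Hence there is a finite extension $K'$ of $K$ over which $\omega$ is proportional either to a non-zero closed form, or to
\begin{equation}\label{eq:riccati}
dy-(ay+b)\,dz,
\end{equation}
where $y,z\in K'$ are algebraically independent and $a,b\in K'$ are algebraic over $\Qbar(z)$. These objects are first obtained over $\C$. But they are defined over a finitely generated $\Qbar$-algebra, while $X$ and $\omega$ are defined over $\Qbar$. By specializing at a general $\Qbar$-point of this algebra, we get them over $\Qbar$.

We embed $K'$ in $\cP$ over $K$. By Lemma \ref{lem:eis}$(a)$, its elements are globally bounded. The case of a closed form is excluded by Theorem \ref{theo:leaf}$(ii)$, so that the form \eqref{eq:riccati} vanishes on $\partial$.

Let $t=x^{1/e}$ be such that $K'\subset\Qbar((t))$. Set $z_1:=1/z$ if $z$ has a pole, and $z_1:=z-z(0)$ otherwise. Then $z_1$ has some order $m\ge1$ in $t$, and $s:=z_1^{1/m}$ is a globally bounded series of order $1$. By Lemma \ref{lem:eis}$(b)$, $y$ is a globally bounded Laurent series in $s$. Since $z\in\Qbar(s)$, the equation
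$$
\frac{dy}{ds}=(ay+b)\frac{dz}{ds}
$$
has coefficients algebraic over $\Qbar(s)$. By Lemma \ref{lem:linear}, $y$ is algebraic over $\Qbar(s)$, hence over $\Qbar(z)$. This is a contradiction.
\end{proof}

\section{Functions expressible by quadratures}\label{sec:alg}

We now deduce Theorems \ref{theo:main} and \ref{theo:ode} from Theorem \ref{theo:leaf}. The tool is the Lie algebra of the derivations that commute with $\partial$. It plays the role of the Lie algebra of the Malgrange pseudogroup in the work of Casale \cite{Casale}. The idea of studying a function through the derivations for which it obeys the chain rule goes back to Ax \cite{Ax} and Wilkie \cite{Wilkie}.

All our differential fields are extensions of $(\Qbar(x),\partial)$, and $\Qbar(x)\langle f\rangle$ is the differential field generated by $f$. We use the following standard facts, for which we refer to \cite{Marker}. Two extensions of a differential field embed in a common differentially closed field. In such a field, every linear differential system, homogeneous or not, has a full set of solutions. The differential closure of a field $K$ with constants $\Qbar$ is differentially algebraic over $K$, and its field of constants is $\Qbar$.

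\subsection{Solvable elements}

Given a differential field $\cU$, let $\fg(\cU)$ be the Lie algebra of the derivations of $\cU$ which commute with $\partial$ and vanish on $x$ and on the constants of $\cU$. The derived series of a Lie algebra $\fg$ is written $\fg=\fg^{(0)}\supset\fg^{(1)}\supset\cdots$.

\begin{lem}\label{lem:ext}
Let $K\subset\cV$ be differential fields, with $\cV$ differentially closed. Let $D:K\to\cV$ be a derivation which commutes with $\partial$ and vanishes on $x$ and on the constants of $K$. Then $D$ extends to an element of $\fg(\cV)$.
\end{lem}

\begin{proof}
The field $K$ and the constants of $\cV$ are linearly disjoint over the constants of $K$. Hence $D$ extends to their compositum, by zero on the constants, and we may assume that $K$ contains all the constants of $\cV$.

Let $\partial$ act on forms by the Lie derivative $\partial(a\,db)=a'\,db+a\,d(b')$. A derivation $K\to\cV$ that commutes with $\partial$ and vanishes on $\Qbar$ is the same thing as a $\cV[\partial]$-linear map $\cV\otimes_K\Omega_K\to\cV$. In characteristic zero, $\cV\otimes_K\Omega_K$ is a submodule of $\Omega_\cV$. The left ideals of $\cV[\partial]$ are principal, and every equation $Ly=b$ with $L\neq0$ has a solution in $\cV$. By Baer's criterion, $\cV$ is an injective $\cV[\partial]$-module, so that the map extends to $\Omega_\cV$.
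\end{proof}

\begin{defi}
An element $f$ of a differential field $K$ is \emph{$k$-solvable} if $\fg(\cU)^{(k)}$ annihilates $f$ for every differential field $\cU\supset K$.
\end{defi}

If $\cU\subset\cV$ with $\cV$ differentially closed, then every element of $\fg(\cU)^{(k)}$ extends to an element of $\fg(\cV)^{(k)}$. This follows from Lemma \ref{lem:ext}, because a bracket of extensions is an extension of the bracket. It is thus enough to consider differentially closed fields in the definition.

Moreover, $k$-solvability depends only on $f$ and $\Qbar(x)\langle f\rangle$, and not on $K$. Indeed, given any $\cU\supset\Qbar(x)\langle f\rangle$, we can embed $\cU$ and $K$ in a common differentially closed field over $\Qbar(x)\langle f\rangle$.

\begin{prop}\label{prop:chain}
A germ $f\in\cQ_k$ of one variable $x$ is $k$-solvable.
\end{prop}

\begin{proof}
Let $x_0$ be the base point of $f$. Let $\cU$ contain the field of meromorphic germs at $x_0$, and set $\fg:=\fg(\cU)$. We denote partial derivatives by indices. We claim that every germ $\Phi(z_1,\dots,z_n)\in\cQ_k$ satisfies
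\begin{equation}\label{eq:chain}
D\big(\Phi(u)\big)=\sum_i\Phi_i(u)\,Du_i
\end{equation}
for all $D\in\fg^{(k)}$ and all holomorphic germs $u=(u_1,\dots,u_n)$ at $x_0$ such that $u(x_0)$ is the base point of $\Phi$. The proposition follows by taking $\Phi=f$ and $u=x$.

For a given $D\in\fg$, the germs that satisfy \eqref{eq:chain} for all $u$ include the polynomials, and they are stable under composition. They are also stable under the implicit function theorem, as we see by applying $D$ to $\Phi(u,w(u))=0$. This proves the claim for $k=0$. For the induction step, it remains to consider a germ $\Phi$ such that all the $\Phi_i$'s belong to $\cQ_k$.

For $D\in\fg^{(k)}$, let $c(D)$ be the difference between the two sides of \eqref{eq:chain}. We use that $D$ commutes with $\partial$, and we apply \eqref{eq:chain} to the $\Phi_i$'s. We get
$$
c(D)'=\sum_{i,j}\Phi_{ij}(u)\big(u_i'\,Du_j-u_j'\,Du_i\big)=0.
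$$
Hence $c(D)$ is a constant, and it is annihilated by $\fg$. For $D,E\in\fg^{(k)}$, it follows that
$$
DE\big(\Phi(u)\big)=\sum_{i,j}\Phi_{ij}(u)\,Du_j\,Eu_i+\sum_i\Phi_i(u)\,DEu_i.
$$
The first sum is symmetric in $D$ and $E$, so that $c([D,E])=0$. Thus \eqref{eq:chain} holds on $\fg^{(k+1)}$.
\end{proof}

\subsection{Construction of an affine structure}

We start with a consequence of Lie's theorem. The Lie algebra below may have infinite dimension.

\begin{lem}\label{lem:lie}
Let $\fg$ be a Lie algebra over $\Qbar$ and let $\fg_0$ be a proper subalgebra of finite codimension which contains $\fg^{(k)}$. There exist linear forms $\theta\neq0$ and $\chi$ on $\fg$ such that $\theta(\fg_0)=0$, $\chi(\fg^{(1)})=0$ and
\begin{equation}\label{eq:cocycle}
\theta([D,E])=\chi(D)\theta(E)-\chi(E)\theta(D)\qquad(D,E\in\fg).
\end{equation}
If $k=1$, we can take $\chi=0$.
\end{lem}

\begin{proof}
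If $k=1$, any $\theta\neq0$ vanishing on $\fg_0$ is suitable. In general, we divide by $\fg^{(k)}$ and assume that $\fg$ is solvable. Let $\mathfrak m$ be a maximal proper subalgebra containing $\fg_0$, and let $\mathfrak a$ be the last term of the derived series which is not contained in $\mathfrak m$. Then $\fg=\mathfrak a+\mathfrak m$. The space $\mathfrak a\cap\mathfrak m$ contains $[\mathfrak a,\mathfrak a]$ and is normalized by $\mathfrak m$, so that it is an ideal.

The $\fg$-module $V:=\mathfrak a/(\mathfrak a\cap\mathfrak m)$ has finite dimension, and $\mathfrak a$ acts trivially on it. It is irreducible, by the maximality of $\mathfrak m$. By Lie's theorem, $V$ is a line, on which $\fg$ acts by a character $\chi$. Let $\theta$ be the map $\fg\to\fg/\mathfrak m\simeq V\simeq\Qbar$. For $a,a'\in\mathfrak a$ and $m,m'\in\mathfrak m$, we have
$$
[a+m,a'+m']\equiv[m,a']-[m',a]\mod\mathfrak m,
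$$
which gives \eqref{eq:cocycle}.
\end{proof}

\begin{prop}\label{prop:affine}
Let $f\in\cP$ be $k$-solvable and transcendental over $\Qbar(x)$. Then $K:=\Qbar(x)\langle f\rangle$ is a finitely generated field over $\Qbar$. Moreover, there exist a finite extension $K'\subset\cP$ of $K$ and forms $\omega,\alpha\in\Omega_{K'}$ such that
$$
\omega\neq0,\qquad\omega(\partial)=0,\qquad d\omega=\alpha\wedge\omega,\qquad d\alpha=0.
$$
If $k=1$, we can take $\alpha=0$.
\end{prop}

\begin{proof}
We proceed in four steps.
\medskip

$\bullet$ \emph{The field $K$ is finitely generated.} Otherwise, $f$ and its derivatives are algebraically independent over $\Qbar(x)$. For $j=0,1,2$, there is then a unique $D_j\in\fg(K)$ such that $D_jf=f^j$. These derivations span a copy of $\mathfrak{sl}_2$, which is equal to its derived algebra. Hence $D_0\in\fg(K)^{(k)}$, which is impossible because $D_0f=1$.
\medskip

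$\bullet$ \emph{There are enough derivations.} Let $\cU$ be the differential closure of $K$ and set $\fg:=\fg(\cU)$. Let $L$ be a differential field with $K\subset L\subset\cU$, finitely generated as a field over $\Qbar$. The forms in $\cU\otimes_L\Omega_L$ that vanish on $\partial$ form a complement of $\cU\,dx$, which is stable under the Lie derivative. Since $\cU$ is differentially closed, this space has a basis $\theta_1,\dots,\theta_m$ of forms with Lie derivative zero. Here $m$ is the transcendence degree of $L$ over $\Qbar(x)$.

For $D\in\fg$, each $\theta_i(D)$ is a constant, and we get a linear map
\begin{equation}\label{eq:onto}
\fg\longrightarrow\Qbar^m,\qquad D\longmapsto\big(\theta_1(D),\dots,\theta_m(D)\big).
\end{equation}
This map is onto. Indeed, given constants $c_i$, the $\cU$-linear form defined by $dx\mapsto0$ and $\theta_i\mapsto c_i$ commutes with $\partial$, and Lemma \ref{lem:ext} applies. Every finite subset of $\cU$ lies in such a field $L$. Therefore a $1$-form or a $2$-form on $\cU$ is determined by its values on $\partial$ and on the elements of $\fg$.
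\medskip

$\bullet$ \emph{The forms exist over $\cU$.} Take $L=K$, so that $m\ge1$. The kernel $\fg_0$ of \eqref{eq:onto} consists of the derivations that vanish on $K$. It is a subalgebra of codimension $m$, and it contains $\fg^{(k)}$. Let $\theta$ and $\chi$ be given by Lemma \ref{lem:lie}. We view $\theta$ as a non-zero $\Qbar$-linear combination of the $\theta_i$'s. It takes constant values on $\fg$ and vanishes on $\partial$, so that
$$
d\theta(D,E)=-\theta([D,E])\quad\text{and}\quad d\theta(\partial,E)=0\qquad(D,E\in\fg).
$$
Choose $A\in\fg$ with $\theta(A)=1$, and define a $1$-form on $\cU$ by $\beta:=d\theta(A,\cdot)+\chi(A)\theta$. By \eqref{eq:cocycle}, we have $\beta(E)=\chi(E)$ for $E\in\fg$, and also $\beta(\partial)=0$. Evaluating on $\partial$ and on $\fg$, we obtain
$$
d\theta=-\beta\wedge\theta\quad\text{and}\quad d\beta=0.
$$
If $k=1$, we have $\chi=0$ and $\theta$ is closed.
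\medskip

$\bullet$ \emph{The forms descend to a finite extension of $K$.} Let $t_0,\dots,t_m$ be a transcendence basis of $K$ over $\Qbar$, and complete it by a set $\Sigma$ into a transcendence basis of $\cU$. For $s\in\Sigma$, let $\partial_s$ be the corresponding partial derivative. An element of $\cU$ which is annihilated by all the $\partial_s$'s is algebraic over $K$.

After reordering the $t_i$'s, we can write $\theta=g\omega$ with $g\in\cU^*$ and $\omega=dt_0+\sum_{i\ge1}e_i\,dt_i$. Then $d\omega=\alpha\wedge\omega$, where $\alpha:=-\beta-dg/g$ is closed. Contracting this equality with $\partial_s$ gives
$$
\sum_{i\ge1}(\partial_se_i)\,dt_i=\alpha(\partial_s)\,\omega.
$$
The coefficient of $dt_0$ shows that $\alpha(\partial_s)=0$, and then $\partial_se_i=0$ for all $i$. Hence $\alpha=\sum_{i\geq0}a_i\,dt_i$, and contracting $d\alpha=0$ with $\partial_s$ gives $\partial_sa_i=0$. Thus the $e_i$'s and the $a_i$'s generate a finite extension $K'$ of $K$. If $k=1$, the last argument applies directly to the closed form $\theta$, and we take $\omega=\theta$ and $\alpha=0$ instead. Finally, $K'$ embeds in $\cP$ over $K$, and this embedding commutes with $\partial$ because $K'/K$ is algebraic.
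\end{proof}

\begin{coro}\label{coro:solv}
Let $f\in\cP$ be $k$-solvable. If $f$ is globally bounded, or if $f$ is weakly integral and $k=1$, then $f$ is algebraic over $\Qbar(x)$.
\end{coro}

\begin{proof}
Otherwise, Proposition \ref{prop:affine} applies. By Lemma \ref{lem:eis}$(a)$, all the elements of $K'$ are globally bounded in the first case, and weakly integral in the second. Then Theorem \ref{theo:leaf} gives $\omega=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Assume that an analytic continuation $\tilde f$ of $f$ belongs to $\cQ_k$. By Proposition \ref{prop:chain}, $\tilde f$ is $k$-solvable. Analytic continuation gives an isomorphism of differential fields $\Qbar(x)\langle f\rangle\simeq\Qbar(x)\langle\tilde f\rangle$, so that $f$ is $k$-solvable too. We conclude by Corollary \ref{coro:solv}.
\end{proof}

\subsection{Special solutions of integrable systems}

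It remains to pass from the general solution of \eqref{eq:system} to an arbitrary one. We do this by means of the variational equations, in the spirit of the theorems of Morales--Ramis type in \cite{Casale}.

\begin{prop}\label{prop:special}
Assume that \eqref{eq:system} is integrable by quadratures. There is an integer $k$ such that the components of every solution $Y\in\cP^n$, on which the denominators of $G$ do not vanish identically, are $k$-solvable. For quadratures of depth $1$, we can take $k=1$.
\end{prop}

\begin{proof}
Let $K_G$ be the field of rational functions $\Qbar(x,Y_1,\dots,Y_n)$, with the derivation defined by \eqref{eq:system}. In the open set where the solutions are given by quadratures, choose an initial condition $(x_0,Z_0)$ such that $x_0\in\Qbar$ and the coordinates of $Z_0$ are algebraically independent over $\Qbar$. The components of the corresponding solution $Z$ belong to some $\cQ_k$. They are algebraically independent over $\Qbar(x)$: a relation could be assumed not to be divisible by $x-x_0$, and then evaluated at $x_0$. Hence $\Qbar(x,Z)\simeq K_G$. By Proposition \ref{prop:chain}, the generators $Y_1,\dots,Y_n$ of $K_G$ are $k$-solvable.

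Now let $Y\in\cP^n$ be as in the statement, and let $\cU\supset\cP$ be differentially closed. We construct a solution of \eqref{eq:system} of the form
$$
Y_\varepsilon=Y+\sum_{|\nu|\ge1}W_\nu\,\varepsilon^\nu\in\cU[[\varepsilon_1,\dots,\varepsilon_n]]^n,
$$
where the $\varepsilon_i$'s are new constants. The $n$ vectors $W_\nu$ with $|\nu|=1$ must satisfy the linear system $W'=\frac{\partial G}{\partial Y}(x,Y)\,W$, and we take for them a fundamental system of solutions. The other $W_\nu$'s are obtained by induction on $|\nu|$, by solving inhomogeneous linear systems in $\cU$.

Since the linear part of $Y_\varepsilon$ is invertible, its components are algebraically independent over $\cU$. Inside $\cV:=\cU((\varepsilon_1))\cdots((\varepsilon_n))$, they generate over $\Qbar(x)$ a differential field isomorphic to $K_G$. Hence they are $k$-solvable. The constants of $\cV$ are the series with constant coefficients, so that the action on the coefficients defines a morphism of Lie algebras $\fg(\cU)\to\fg(\cV)$. It follows that $\fg(\cU)^{(k)}$ annihilates every coefficient of $Y_\varepsilon$, and in particular $Y$.
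\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:ode}]
By Proposition \ref{prop:special}, the series $f=\sum_jf_jx^j$ is $k$-solvable. In depth $1$, we have $k=1$, and the implication $(3)\Rightarrow(1)$ is given by Corollary \ref{coro:solv}.

In the general case, by the same corollary, it suffices to check that $(2)$ implies that $f$ is globally bounded. The conjugates of $f$ converge by Cauchy's theorem. Write $G=A/Q$, where $Q$ and the components of $A$ are polynomials over $\cO_F$ and $Q(0,Y_0)\neq0$. By induction, for $j\ge1$ we have
$$
Y^{(j)}=\frac{A_j(x,Y)}{Q(x,Y)^{2j-1}},
$$
where the components of $A_j$ are polynomials over $\cO_F$ of degree $O(j)$. Hence there is an integer $\mu\ge1$ such that $\mu^{j+1}j!\,f_j\in\cO_F$ for all $j\geq0$. The $p$-adic valuation of $j!$ is at most $j$, and by $(2)$ only the primes dividing $N$ occur in the denominator of $f_j$. Therefore $(\mu N)^{j+1}f_j\in\cO_F$ for all $j$, which ends the proof.
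\end{proof}

\bigskip

\noindent Keywords: Eisenstein's theorem, Globally bounded series, Integration by quadratures, Transversely affine foliations, Gauss congruences.

\medskip

\noindent MSC2020: 12H05, 34M15; 11J91, 32S65, 37J35.

\end{document}
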